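\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Arrows between frozen vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mutations of an ice quiver create and destroy arrows between its frozen vertices. We determine all configurations of such arrows that can occur when every oriented cycle of the initial quiver passes through at least two frozen vertices. They are obtained by choosing a set of mutable vertices and counting the directed paths through it. In particular, we prove a conjecture of D.~Soukup on weighted paths with frozen endpoints.
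\end{abstract}

\maketitle

\section{Introduction}

In the theory of cluster algebras, arrows between frozen vertices are usually discarded. They cannot be ignored in the combinatorics of mutation itself: whenever a mutation sequence avoids two vertices, those vertices behave as if they were frozen, and the arrows that accumulate between them affect all later steps. This paper is concerned with the following question. Given a quiver with some frozen vertices, which subquivers on these vertices can be produced by mutating at the others?

Earlier work indicates that the answer can be complicated:
\begin{itemize}
\item the number of arrows between two vertices that are never mutated can be unbounded, a fact used by S.~Fomin, K.~Igusa and K.~Lee \cite{FIL} to construct universal quivers;
\item deciding whether this number can take a prescribed value is NP-hard, and deciding whether all arrows between frozen vertices can be removed is strongly NP-hard, by results of D.~Soukup \cite[Theorems 1.1 and~1.2]{Soukup} and their proofs.
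\end{itemize}
As a test case, Soukup \cite[Section~4.6]{Soukup} proposed the weighted path
\begin{equation}\label{eq:path}
\boxed{u}\xrightarrow{\ a_0\ }1\xrightarrow{\ a_1\ }2\xrightarrow{\ a_2\ }\cdots\xrightarrow{a_{n-1}}n\xrightarrow{\ a_n\ }\boxed{v}
\end{equation}
with frozen endpoints. He conjectured that after any sequence of mutations, the number of arrows between $u$ and $v$ is either $0$ or $a_0a_1\cdots a_n$, and established this for $n\le 2$. For $n\le2$, mutations can only alternate between two vertices. For larger~$n$, the number of sequences to be considered grows exponentially with their length.

We prove this conjecture by answering the question above for a much larger class of quivers. Call a quiver with frozen vertices \emph{nearly acyclic} if each of its oriented cycles passes through at least two distinct frozen vertices. An acyclic quiver is nearly acyclic for every choice of frozen vertices. The quivers used in both of Soukup's hardness proofs are nearly acyclic as well.

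For distinct frozen vertices $u,v$ and a set $S$ of mutable vertices, let $p_S(u,v)$ denote the number of directed paths from $u$ to $v$ all of whose interior vertices lie in~$S$. Parallel arrows give different paths, and an arrow $u\to v$ counts as a path. We write $b_{uv}$ for the number of arrows $u\to v$ minus the number of arrows $v\to u$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $Q$ be a nearly acyclic ice quiver.
\begin{itemize}
\item For every quiver $Q'$ obtained from $Q$ by mutations, there is a set $S$ of mutable vertices such that
\begin{equation}\label{eq:main}
b_{uv}(Q')=p_S(u,v)-p_S(v,u)
\end{equation}
for all pairs of distinct frozen vertices $u,v$. Here the paths are counted in~$Q$.
\item For every set $S$ of mutable vertices, some quiver $Q'$ satisfying \eqref{eq:main} is obtained from $Q$ by $|S|$ mutations.
\end{itemize}
\end{theorem}

Thus a nearly acyclic quiver with $n$ mutable vertices yields at most $2^n$ subquivers on its frozen vertices, although its mutation class is typically infinite. Figure~\ref{fig:example} shows an instance with $n=3$. The set $S$ has a simple meaning: it indexes the initial cluster variables that are absent from the final cluster (Proposition~\ref{pr:survivors}).

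\begin{figure}[ht]
\[
\begin{tikzcd}[row sep=2.6em, column sep=1.8em]
1 \arrow[rr,"c"] \arrow[dr,"a"] & & 3 \arrow[d] \\
\boxed{u} \arrow[u] \arrow[r] & 2 \arrow[ur,"b"] \arrow[r] & \boxed{v}
\end{tikzcd}
\qquad\quad
\begin{array}{c|c}
S & p_S(u,v)\\ \hline
\varnothing,\ \{1\},\ \{3\} & 0\\
\{2\} & 1\\
\{1,2\} & 1+a\\
\{2,3\} & 1+b\\
\{1,3\} & c\\
\{1,2,3\} & (1+a)(1+b)+c
\end{array}
\]
\caption{A quiver with frozen vertices $u$ and $v$, and all values that $b_{uv}$ takes in its mutation class. The weights $a,b,c\ge0$ are arbitrary.}
\label{fig:example}
\end{figure}

Soukup's conjecture follows at once, and it extends to all trees (Corollary~\ref{cor:trees}). It also follows that the two decision problems mentioned above are NP-complete for nearly acyclic quivers (Corollary~\ref{cor:np}). The theorem remains true for skew-symmetrizable matrices. It fails if we allow a cycle with only one frozen vertex.

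The only deep input to the proof is the sign coherence of $C$-matrices and of their inverses \cite{DWZ,GHKK,NZ}. We attach a frozen source and a frozen sink to every mutable vertex, and study the matrix that records the arrows from the sources to the sinks. This matrix always satisfies a quadratic equation. In the acyclic case, it is moreover triangular, with diagonal entries $0$ and~$1$. The equation then determines the matrix from its diagonal.

\medskip

The paper is organized as follows. Section~\ref{sec:background} fixes notation and states the results we quote. The quadratic equation is derived in Section~\ref{sec:framed} and solved, for acyclic quivers, in Section~\ref{sec:acyclic}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:gluing}. Section~\ref{sec:applications} contains its applications, and Section~\ref{sec:scope} discusses the scope of its hypotheses.

\section{Ice quivers and sign coherence}\label{sec:background}

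In this section, we collect the definitions and known results used below. We write $[a]_+=\max(a,0)$ and $[1,n]=\{1,\dots,n\}$. The standard basis of $\RR^n$ is denoted $e_1,\dots,e_n$.

\begin{definition}
A \emph{quiver} $Q$ is a finite directed multigraph without loops or oriented $2$-cycles. It is determined by the numbers $b_{xy}=b_{xy}(Q)=-b_{yx}$. In an \emph{ice quiver}, each vertex is declared \emph{mutable} or \emph{frozen}. Arrows between frozen vertices are allowed. The mutable vertices will always be $1,\dots,n$. We write $Q|_X$ for the full subquiver on a vertex set~$X$, and call $Q|_{[1,n]}$ the \emph{mutable part} of~$Q$.
\end{definition}

\begin{definition}
The \emph{mutation} of $Q$ at a mutable vertex $k$ is the ice quiver given by $b'_{xy}=-b_{xy}$ if $k\in\{x,y\}$, and otherwise by
\begin{equation}\label{eq:mutation}
b'_{xy}=b_{xy}+[b_{xk}]_+[b_{ky}]_+-[-b_{xk}]_+[-b_{ky}]_+ .
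\end{equation}
This rule also applies when $x$ and $y$ are both frozen. The \emph{mutation class} $[Q]$ is the set of labeled ice quivers obtained from $Q$ by sequences of mutations.
\end{definition}

Mutation at $k$ is an involution. It commutes with the reversal of all arrows, and with restriction to any vertex set containing~$k$. It does not change the arrows incident to a vertex $x\neq k$ that is not adjacent to~$k$. If $k$ is a source, then it merely reverses the arrows incident to~$k$.

\begin{remark}\label{rem:rotation}
A linear order on the vertices of an acyclic quiver is \emph{admissible} if each arrow goes from an earlier vertex to a later one. The first vertex is a source. After mutating at it, we get an admissible order by moving it to the end. Hence, if we mutate successively at the vertices of an initial segment, then each of them is a source at the time it is mutated.
\end{remark}

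\begin{definition}
A real vector is \emph{sign-coherent} if its entries are all nonnegative or all nonpositive. A set $X$ of frozen vertices is \emph{coherent} in $Q$ if the vector $(b_{xk}(Q))_{x\in X}$ is sign-coherent for every mutable vertex~$k$.
\end{definition}

\begin{remark}\label{rem:coherent}
By \eqref{eq:mutation}, if $X$ is coherent in $Q$, then no mutation of $Q$ changes~$Q|_X$.
\end{remark}

\begin{definition}
The \emph{principal framing} of a quiver $R$ on $[1,n]$ is obtained by adding a frozen vertex $i^+$ and an arrow $i^+\to i$ for each $i\in[1,n]$. The \emph{$C$-matrix} of a quiver in the mutation class of the principal framing is $C=(b_{i^+k})_{i,k\in[1,n]}$.
\end{definition}

\begin{theorem}[\cite{DWZ,GHKK,NZ}]\label{thm:sign}
Every $C$-matrix $C$ lies in $\mathrm{GL}_n(\ZZ)$. Each column of $C$ is sign-coherent, and so is each column of $C^{-1}$.
\end{theorem}

Sign coherence of the columns of $C$ was conjectured in \cite{FZ}. It was proved for quivers in \cite{DWZ}, and for skew-symmetrizable matrices in \cite{GHKK}. By \cite[Theorem~1.2]{NZ}, the inverse of a $C$-matrix is again a $C$-matrix, for another initial exchange matrix. This gives the statement about~$C^{-1}$.

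\section{Doubly framed quivers}\label{sec:framed}

In this section, $R$ is an arbitrary quiver on $[1,n]$, and $B=(b_{ij}(R))$.

\begin{definition}
The \emph{double framing} $\widehat R$ is obtained from $R$ by adding frozen vertices $i^+,i^-$ and arrows $i^+\to i\to i^-$ for each $i\in[1,n]$. To a quiver $P\in[\widehat R]$ we associate the $n\times n$ matrices
\[
C=C(P)=\bigl(b_{i^+k}(P)\bigr),\qquad D=D(P)=\bigl(b_{i^+j^-}(P)\bigr).
\]
Their columns are denoted $c_1,\dots,c_n$ and $d_1,\dots,d_n$. For $P=\widehat R$, we have $C=I$ and $D=0$.
\end{definition}

\begin{lemma}\label{lem:plus-minus}
In every $P\in[\widehat R]$, each of the sets $\{1^+,\dots,n^+\}$ and $\{1^-,\dots,n^-\}$ is coherent and supports no arrows.
\end{lemma}

\begin{proof}
Deleting the vertices $i^-$ from $\widehat R$ gives a principal framing. So does deleting the vertices $i^+$ and reversing all arrows. Now apply Theorem~\ref{thm:sign} and Remark~\ref{rem:coherent}.
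\end{proof}

The next proof uses the standard interpretation of mutation as a transformation of a family of vectors in a space with a skew-symmetric form, as in~\cite{FG}. Formula \eqref{eq:linear} is closely related to the identities of S.~Fujiwara and Y.~Gyoda \cite{FuGy} comparing the $C$-matrices of $B$ and~$-B$.

\begin{lemma}\label{lem:identities}
For every $P\in[\widehat R]$ and all $j,k\in[1,n]$, we have
\begin{align}
b_{kj^-}(P)&=c_k^T(e_j+Bd_j),\label{eq:linear}\\
D-D^T&=D^TBD.\label{eq:quadratic}
\end{align}
\end{lemma}

\begin{proof}
Equip $\RR^n\oplus\RR^n$ with the skew-symmetric form
\[
\omega\bigl((a,q),(a',q')\bigr)=a^TBa'+q^Ta'-a^Tq'.
\]
Say that a family of vectors $(v_x)$ \emph{represents} a quiver if $\omega(v_x,v_y)=b_{xy}$ for all vertices $x,y$. The quiver $\widehat R$ is represented by
\[
v_i=(e_i,0),\qquad v_{i^+}=(0,e_i),\qquad v_{i^-}=(0,-e_i).
\]
Suppose that $(v_x)$ represents $P$, and let $\varepsilon\in\{1,-1\}$. Then the family
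\begin{equation}\label{eq:vectors}
v'_k=-v_k,\qquad v'_x=v_x+[\varepsilon b_{xk}]_+\,v_k\quad(x\ne k)
\end{equation}
represents the mutation of $P$ at~$k$. Indeed, $\omega(v'_x,v'_k)=-b_{xk}$, while for $x,y\neq k$,
\[
\omega(v'_x,v'_y)=b_{xy}+[\varepsilon b_{xk}]_+\,b_{ky}+b_{xk}\,[-\varepsilon b_{ky}]_+ .
\]
For either value of $\varepsilon$, this agrees with \eqref{eq:mutation}.

By Lemma~\ref{lem:plus-minus}, at each step we can choose $\varepsilon$ so that $\varepsilon b_{i^+k}\le0$ for all~$i$. With this choice, the vectors $v_{i^+}$ never change. Every other vector changes only by elements of $\RR^n\oplus0$. Since $\omega(v_{i^+},(a,q))=a_i$, the quiver $P$ is represented by
\begin{equation}\label{eq:representation}
v_k=(c_k,0),\qquad v_{i^+}=(0,e_i),\qquad v_{j^-}=(d_j,-e_j).
\end{equation}
Evaluating $\omega(v_k,v_{j^-})$ gives \eqref{eq:linear}. Lemma~\ref{lem:plus-minus} also gives
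\[
0=\omega(v_{i^-},v_{j^-})=d_i^TBd_j-D_{ij}+D_{ji},
\]
which is \eqref{eq:quadratic}.
\end{proof}

\begin{lemma}\label{lem:step}
Let $P\in[\widehat R]$, and let $\sigma\in\{1,-1\}$ be the sign of $c_k$. Mutation at $k$ replaces $c_k$ by $-c_k$ and adds a multiple of $c_k$ to each of the other columns of~$C$. It replaces $d_j$ by $d_j+[\sigma\, b_{kj^-}(P)]_+\,c_k$.
\end{lemma}

\begin{proof}
Combine \eqref{eq:vectors}, for $\varepsilon=-\sigma$, with \eqref{eq:representation}.
\end{proof}

\section{The acyclic case}\label{sec:acyclic}

In this section, $R$ is an acyclic quiver with admissible order $1<2<\cdots<n$. We compute all matrices $D(P)$ for $P\in[\widehat R]$.

\begin{definition}
For $P\in[\widehat R]$, let $S(P)$ be the set of those $i\in[1,n]$ for which the $i$th row of $C(P)$ is not one of $e_1^T,\dots,e_n^T$.
\end{definition}

\begin{theorem}\label{thm:framed}
Let $P\in[\widehat R]$ and $S=S(P)$. If $i,j\in S$, then $D_{ij}$ is the number of directed paths from $i$ to $j$ in $R|_S$, paths of length zero included. Otherwise $D_{ij}=0$.
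\end{theorem}

\begin{example}
Let $R$ be the quiver $1\xrightarrow{a}2$. Mutating $\widehat R$ at $1$ and then at $2$ produces
\[
D=\begin{pmatrix}1&0\\0&0\end{pmatrix}\quad\text{and then}\quad D=\begin{pmatrix}1&a\\0&1\end{pmatrix}.
\]
These matrices correspond to $S=\{1\}$ and $S=\{1,2\}$.
\end{example}

We prove Theorem~\ref{thm:framed} in three steps. We treat the entries below the diagonal (Lemma~\ref{lem:triangular}), then the diagonal (Lemma~\ref{lem:diagonal}), and then the rows and columns outside~$S$ (Lemma~\ref{lem:support}).

\begin{lemma}\label{lem:mixed}
Let $A\subset[1,n]$ be a set such that no arrow of $R$ enters $A$ from its complement. Then in every $P\in[\widehat R]$, the set
\[
X_A=\{j^-: j\in A\}\cup\{i^+: i\notin A\}
\]
is coherent and supports no arrows.
\end{lemma}

\begin{proof}
The restriction of $\widehat R$ to $[1,n]\cup X_A$ is acyclic, and none of its arrows enters $A$ from outside. It therefore has an admissible order with initial segment~$A$. Mutate at the vertices of $A$ in this order. By Remark~\ref{rem:rotation}, each step is a mutation at a source. In the resulting quiver, the only arrows incident to frozen vertices are $j^-\to j$ for $j\in A$ and $i^+\to i$ for $i\notin A$. This quiver is a principal framing with frozen set~$X_A$, and its mutation class contains $P|_{[1,n]\cup X_A}$. The claim follows from Theorem~\ref{thm:sign} and Remark~\ref{rem:coherent}.
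\end{proof}

\begin{lemma}\label{lem:triangular}
For every $P\in[\widehat R]$, the matrix $D$ is upper triangular.
\end{lemma}

\begin{proof}
If $i>j$, then both $i^+$ and $j^-$ lie in $X_A$ for $A=[1,j]$.
\end{proof}

\begin{lemma}\label{lem:diagonal}
For every $P\in[\widehat R]$, we have $D_{ii}=1$ if $i\in S(P)$, and $D_{ii}=0$ otherwise.
\end{lemma}

\begin{proof}
The statement concerns only the restriction of $P$ to $Y=[1,n]\cup\{i^+,i^-\}$. Mutating $\widehat R|_Y$ at $1,\dots,i-1$ gives $\widehat{R'}|_Y$, where $R'$ is acyclic with admissible order $i,\dots,n,1,\dots,i-1$. Hence $P|_Y$ is also the restriction of a quiver in $[\widehat{R'}]$. After replacing $R$ by $R'$ and renumbering, we may assume that $i=1$.

By Lemma~\ref{lem:triangular}, we have $d_1=ze_1$, where $z=D_{11}$. By Theorem~\ref{thm:sign}, the vector $h=C^{-1}e_1$ is nonzero and sign-coherent. We claim that
\begin{equation}\label{eq:z}
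z=0\ \text{ if } h\ge0,\qquad z=1\ \text{ if } h\le0.
\end{equation}
This holds for $P=\widehat R$. Assume that it holds for $P$, and mutate at~$k$. Let $\sigma$ be the sign of $c_k$, and set
\[
y=b_{k1^-}(P)=c_k^T(e_1+zBe_1),
\]
see \eqref{eq:linear}. By Lemma~\ref{lem:step}, the mutation adds $[\sigma y]_+\,c_k$ to~$d_1$.

\emph{Case 1: $c_k$ is a multiple of $e_1$.} Since $C\in\mathrm{GL}_n(\ZZ)$, we have $c_k=\sigma e_1$. Thus $h=\sigma e_k$. Moreover $y=\sigma$, because $e_1^TBe_1=0$. The mutation replaces $z$ by $z+\sigma$ and $h$ by $-\sigma e_k$. So \eqref{eq:z} is preserved.

\emph{Case 2: $c_k$ is not a multiple of $e_1$.} By Lemma~\ref{lem:triangular}, the new column $d_1$ is again a multiple of~$e_1$. Hence $[\sigma y]_+=0$, and $z$ does not change. In the expansion $e_1=\sum_l h_lc_l$, some coefficient $h_l$ with $l\neq k$ is nonzero. By Lemma~\ref{lem:step}, the mutation does not change this coefficient. So the sign of $h$ does not change, and \eqref{eq:z} is preserved.

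This proves \eqref{eq:z}. It remains to show that $z=0$ if and only if $1\notin S(P)$. If $e_1^TC=e_k^T$, then $h_k=e_k^TC^{-1}e_1=1$, so $z=0$. Conversely, suppose that $z=0$, and take any $k$ with $C_{1k}\ne0$. Then $y=C_{1k}$, so $\sigma y>0$ and we are in Case~1. Since $h=\sigma e_k$ is nonnegative by \eqref{eq:z}, we get $c_k=e_1$. As $C$ is invertible, there is exactly one such~$k$. Therefore the first row of $C$ is~$e_k^T$.
\end{proof}

\begin{lemma}\label{lem:support}
If $i\notin S(P)$, then the $i$th row and the $i$th column of $D$ vanish.
\end{lemma}

\begin{proof}
Write $S=S(P)$. By \eqref{eq:quadratic}, $Dw=0$ implies $D^Tw=0$. The kernels of $D$ and $D^T$ have equal dimensions, so they coincide. Denote this subspace by~$K$. The image of $D$ is $(\ker D^T)^\perp=K^\perp$, so $D$ restricts to an invertible operator on~$K^\perp$. Hence $\dim K$ is the algebraic multiplicity of the eigenvalue~$0$ of~$D$. By Lemmas \ref{lem:triangular} and~\ref{lem:diagonal}, this multiplicity is $n-|S|$.

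Consequently, there is a nonzero $w\in K$ satisfying the $n-|S|-1$ conditions $w_j=0$ for $j\notin S\cup\{i\}$. Let $l$ and $m$ be the positions of the first and the last nonzero entries of~$w$. Triangularity gives
\[
0=(D^Tw)_l=D_{ll}w_l,\qquad 0=(Dw)_m=D_{mm}w_m .
\]
Thus $l,m\notin S$, which forces $l=m=i$. So $e_i\in K$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:framed}]
Let $D_S$ and $B_S$ be the principal submatrices indexed by~$S$. By Lemma~\ref{lem:support}, all other entries of $D$ vanish, and \eqref{eq:quadratic} becomes
\[
D_S-D_S^T=D_S^TB_SD_S .
\]
The matrix $D_S$ is upper triangular with $1$'s on the diagonal, and so is $U=D_S^{-1}$. Multiplying by $U^T$ on the left and by $U$ on the right, we obtain $U^T-U=B_S$. Comparing the entries above the diagonal shows that $U=I-N$, where $N=([b_{ij}(R)]_+)_{i,j\in S}$ is the adjacency matrix of~$R|_S$. Therefore $D_S=I+N+N^2+\cdots$, and the entries of this matrix count directed paths in~$R|_S$.
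\end{proof}

We conclude this section by showing that every set $S$ occurs, and by interpreting it.

\begin{proposition}\label{pr:attained}
Let $S\subset[1,n]$. Let $P$ be obtained from $\widehat R$ by mutating once at each element of $S$, in increasing order. Then $S(P)=S$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:diagonal}, it suffices to compute~$D_{ii}$. As long as $i$ has not been mutated, it is the only neighbor of $i^+$ and of~$i^-$. Hence $D_{ii}=0$ for $i\notin S$.

Let $i\in S$. Mutation at $i$ creates one arrow $i^+\to i^-$. At that time, $i$ is a source of the subquiver on~$S$, by Remark~\ref{rem:rotation}. So $i^-$ acquires no new neighbors in~$S$, and the remaining mutations do not change the arrows incident to~$i^-$. Hence $D_{ii}=1$.
\end{proof}

\begin{proposition}\label{pr:survivors}
Apply the same mutation sequence to $\widehat R$ and to the initial seed of the cluster algebra with principal coefficients associated with~$B$. Let $P$ be the resulting quiver. Then $i\in S(P)$ if and only if the $i$th initial cluster variable is absent from the resulting cluster.
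\end{proposition}

\begin{proof}
The $g$-vectors of the final cluster are the rows of $C^{-1}$ \cite[Theorem~1.2]{NZ}. Distinct cluster variables have distinct $g$-vectors \cite[Theorem~1.7]{DWZ}, and the $i$th initial variable has $g$-vector~$e_i$. So this variable is present if and only if $e_k^TC^{-1}=e_i^T$ for some~$k$, that is, $e_i^TC=e_k^T$.
\end{proof}

\section{Gluing frozen vertices}\label{sec:gluing}

In this section, we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:framed}. The idea is to assemble each frozen vertex of $Q$ from copies of the vertices $i^+$ and~$j^-$. Copying and combining coherent frozen vertices is a familiar device; see, e.g., \cite{CaoLi} and \cite[Section~2.2]{BN}. Here we also keep track of the arrows between frozen vertices.

Let $Q$ be a nearly acyclic ice quiver. Its mutable part $R$ is acyclic, and we number its vertices in an admissible order. Let $F$ be the set of frozen vertices of~$\widehat R$. For each frozen vertex $w$ of $Q$, define nonnegative integers $m^w_x$, for $x\in F$, by
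\[
m^w_{i^+}=[b_{wi}(Q)]_+,\qquad m^w_{j^-}=[b_{jw}(Q)]_+ .
\]

\begin{lemma}\label{lem:constituents}
For each frozen vertex $w$ of $Q$, the set $\{x\in F: m^w_x>0\}$ is coherent in every $P\in[\widehat R]$.
\end{lemma}

\begin{proof}
Let $A$ be the set of mutable vertices from which there is a directed path to $w$ in $Q|_{[1,n]\cup\{w\}}$. No arrow of $R$ enters $A$ from its complement. If $m^w_{j^-}>0$, then $j\in A$. If $m^w_{i^+}>0$, then $i\notin A$, since otherwise $Q$ would have an oriented cycle whose only frozen vertex is~$w$. So our set is contained in $X_A$, and Lemma~\ref{lem:mixed} applies.
\end{proof}

\begin{lemma}\label{lem:gluing}
Let $Q'$ and $P$ be obtained from $Q$ and $\widehat R$ by the same mutation sequence. Then for every mutable vertex $l$ and all frozen vertices $u,v$ of~$Q$,
\begin{align}
b_{ul}(Q')&=\sum_{x\in F}m^u_x\,b_{xl}(P),\label{eq:glue1}\\
b_{uv}(Q')&=b_{uv}(Q)+\sum_{x,y\in F}m^u_x\,m^v_y\,b_{xy}(P).\label{eq:glue2}
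\end{align}
\end{lemma}

\begin{proof}
We use induction on the length of the sequence. Both formulas hold for the empty sequence. Suppose that they hold for $Q'$ and~$P$, and mutate at~$k$. By \eqref{eq:glue1} and Lemma~\ref{lem:constituents},
\begin{equation}\label{eq:additive}
[\pm b_{wk}(Q')]_+=\sum_{x\in F}m^w_x\,[\pm b_{xk}(P)]_+
\end{equation}
for every frozen vertex $w$ of~$Q$.

If $l=k$, then both sides of \eqref{eq:glue1} change sign. Let $l\ne k$. The quivers $Q'$ and $P$ have the same mutable part, so \eqref{eq:mutation} and \eqref{eq:additive} show that both sides of \eqref{eq:glue1} change by the same amount. Finally, by \eqref{eq:mutation} and by \eqref{eq:additive} for $w=u$ and $w=v$, the left side of \eqref{eq:glue2} changes by
\[
\sum_{x,y\in F}m^u_x\,m^v_y\,\bigl([b_{xk}(P)]_+[b_{ky}(P)]_+-[-b_{xk}(P)]_+[-b_{ky}(P)]_+\bigr).
\]
This is also the change in the right side.
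\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q'$ and $P$ be as in Lemma~\ref{lem:gluing}, and set $S=S(P)$. By Lemma~\ref{lem:plus-minus}, formula \eqref{eq:glue2} reads
\[
b_{uv}(Q')=b_{uv}(Q)+\sum_{i,j}m^u_{i^+}\,D_{ij}\,m^v_{j^-}-\sum_{i,j}m^v_{i^+}\,D_{ij}\,m^u_{j^-}.
\]
By Theorem~\ref{thm:framed}, the first sum counts the directed paths in $Q$ from $u$ to $v$ that have length at least~$2$ and all interior vertices in~$S$. The second sum counts such paths from $v$ to~$u$. The term $b_{uv}(Q)$ accounts for the paths of length~$1$. This proves \eqref{eq:main}. By Proposition~\ref{pr:attained}, every set $S$ arises from a sequence of $|S|$ mutations.
\end{proof}

\section{Applications}\label{sec:applications}

We begin with Soukup's conjecture. We call a quiver a \emph{weighted tree} if merging parallel arrows and forgetting orientations turns it into a tree.

\begin{corollary}\label{cor:trees}
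Let $Q$ be a weighted tree with nonadjacent frozen vertices $u$ and~$v$. Consider the path in the tree that joins them.
\begin{itemize}
\item If this path is directed from $u$ to $v$, has weights $a_0,\dots,a_r$, and has only mutable interior vertices, then the values of $b_{uv}$ on $[Q]$ are exactly $0$ and $a_0a_1\cdots a_r$.
\item If this path is directed neither from $u$ to $v$ nor from $v$ to $u$, or if it has a frozen interior vertex, then $b_{uv}=0$ throughout~$[Q]$.
\end{itemize}
In particular, the conjecture of \cite[Section~4.6]{Soukup} on the quiver \eqref{eq:path} holds for all~$n$.
\end{corollary}

\begin{proof}
The quiver $Q$ is acyclic, so Theorem~\ref{thm:main} applies. In the first case, $p_S(v,u)=0$. Moreover, $p_S(u,v)$ equals $a_0\cdots a_r$ if $S$ contains all interior vertices of the path, and equals $0$ otherwise. In the second case, both path counts vanish for every~$S$.
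\end{proof}

The next statement concerns quivers without frozen vertices.

\begin{corollary}\label{cor:bounds}
Let $Q$ be an acyclic quiver, and let $u$ precede $v$ in an admissible order. After any sequence of mutations that avoids $u$ and $v$, the number $b_{uv}$ is at least the number of arrows $u\to v$ in $Q$, and at most the number of directed paths from $u$ to $v$ in~$Q$. Both bounds are attained.
\end{corollary}

\begin{proof}
Freeze $u$ and $v$. Then $p_S(v,u)=0$, and $p_S(u,v)$ weakly increases with~$S$.
\end{proof}

Theorem~\ref{thm:main} also supplies upper bounds that match Soukup's hardness results.

\begin{corollary}\label{cor:np}
For nearly acyclic ice quivers $Q$ with weights written in binary, the following problems are NP-complete:
\begin{itemize}
\item given frozen vertices $u,v$ and an integer $k$, decide whether $b_{uv}(Q')=k$ for some $Q'\in[Q]$;
\item decide whether some $Q'\in[Q]$ has no arrows between frozen vertices.
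\end{itemize}
For a fixed number of mutable vertices, both problems are solvable in polynomial time.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, a set $S$ of mutable vertices serves as a certificate. The numbers $p_S(u,v)$ are computed in polynomial time by inverting a unipotent triangular matrix. So both problems lie in NP, and both can be solved by trying all $2^n$ sets~$S$.

Hardness is due to Soukup \cite[Section~3]{Soukup}. We recall his reductions, whose quivers are nearly acyclic. For the first problem, take arrows $u\to i\xrightarrow{a_i}v$ for $i\in[1,n]$. Then $p_S(u,v)=\sum_{i\in S}a_i$, and we obtain the subset sum problem. For the second, let $\mathcal X$ be a family of $3$-element subsets of a finite set~$E$. Take frozen vertices $E\sqcup\{v\}$ and mutable vertices~$\mathcal X$. Draw arrows $v\to e$ for $e\in E$, arrows $X\to v$ for $X\in\mathcal X$, and arrows $e\to X$ whenever $e\in X$. All numbers \eqref{eq:main} vanish if and only if $S$ is an exact cover of~$E$.
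\end{proof}

\section{The scope of the main theorem}\label{sec:scope}

In this section, we show that the condition on cycles cannot be dropped from Theorem~\ref{thm:main}, whereas skew-symmetry can be weakened.

\begin{example}[A cycle with one frozen vertex]
Let $Q$ consist of the path $u\to1\xrightarrow{2}2\to v$ and one more arrow $2\to u$. Mutation at $1$ leaves a single arrow $u\to2$. A further mutation at $2$ gives $b_{uv}=1$. On the other hand, the right side of \eqref{eq:main} takes only the values $0$ and~$2$.
\end{example}

\begin{example}[A cycle with no frozen vertices]
Let $Q$ consist of the path $u\to1\xrightarrow{a}2\xrightarrow{b}3\to v$, where $ab\ge2$, and one more arrow $3\to1$. Mutating at $2,1,3$, in this order, gives $b_{uv}=ab-1$. Thus adding a single backward arrow to \eqref{eq:path} destroys the conclusion of Soukup's conjecture.
\end{example}

Now let $(b_{xy})$ be a square integer matrix indexed by mutable and frozen vertices. Assume that it is \emph{skew-symmetrizable}: $\delta_xb_{xy}=-\delta_yb_{yx}$ for some positive numbers~$\delta_x$. Mutations are defined as before. Draw an edge $x\to y$ of weight $b_{xy}$ whenever $b_{xy}>0$. Use this graph to define near acyclicity and the numbers $p_S(u,v)$, counting each path with the product of the weights of its edges.

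\begin{theorem}
Theorem~\ref{thm:main} holds for nearly acyclic skew-symmetrizable matrices, provided that the paths of length $1$ contribute the initial value of $b_{uv}$ to the right side of~\eqref{eq:main}.
\end{theorem}

\begin{proof}
The real matrix $s_{xy}=\sqrt{\delta_x/\delta_y}\;b_{xy}$ is skew-symmetric. Passing from $(b_{xy})$ to $(s_{xy})$ preserves signs and commutes with mutation. Rescale the double framing in the same way, setting $\delta_{i^+}=\delta_{i^-}=\delta_i$, so that the framing edges keep weight~$1$.

Theorem~\ref{thm:sign} holds for skew-symmetrizable matrices \cite{GHKK,NZ}. The proof of Theorem~\ref{thm:main} therefore applies to $(s_{xy})$, except for its one use of integrality. This occurs in Case~1 of Lemma~\ref{lem:diagonal}, where we need $|s_{1^+k}|=1$. The matrices $(b_{i^+k})$ and $(-b_{ki^+})$ are $C$-matrices for $B$ and $-B^T$, so both lie in $\mathrm{GL}_n(\ZZ)$. In Case~1, the $k$th column of each has a single nonzero entry. Hence $s_{1^+k}^2=|b_{1^+k}\,b_{k1^+}|=1$, as needed.

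Thus \eqref{eq:main} holds for the matrix $(s_{xy})$. Let $\tilde p_S$ denote the contribution to $p_S$ of the paths of length at least~$2$. Under rescaling, the weight of a path from $u$ to $v$ is multiplied by $\sqrt{\delta_u/\delta_v}$. In terms of the original matrix, the formula for the mutated entries $b'_{uv}$ is therefore
\[
b'_{uv}=b_{uv}+\tilde p_S(u,v)-\frac{\delta_v}{\delta_u}\,\tilde p_S(v,u).
\]
This is the form that \eqref{eq:main} takes in the skew-symmetrizable setting: the paths from $v$ to $u$ carry the factor $\delta_v/\delta_u$, just as a single edge does in $b_{uv}=-(\delta_v/\delta_u)\,b_{vu}$.
\end{proof}

\end{document}
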